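\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Liouville-type theorems for plane power law flows\\
with growth exponents close to $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entire steady flow of a degenerate power law fluid with exponent $p$ in the plane
is shown to be constant if it grows at most like $|x|^\alpha$, where
$0\le\alpha<1/3-c_*|p-2|$. In particular, bounded shear thickening flows are constant
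for $p$ close to $2$, which answers a question of Bildhauer, Fuchs and Zhang in this
range. We also enlarge their growth exponent for every $p\in(1,2)$, allow the growth
$o(|x|^{1/3})$ for the Navier--Stokes equations, and treat flows of finite energy for
$1<p\le4$.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and $H(\eps)=|\eps|^p$. The steady motion of a degenerate power law
fluid filling the plane is governed by
\begin{equation}\label{sys}
-\div\big[DH(\eps(u))\big]+u^k\partial_ku+\nabla\pi=0,\qquad \div u=0
\qquad\text{on }\R^2,
\end{equation}
where $\eps(u)$ is the symmetric gradient of the velocity. For $p=2$ these are the
Navier--Stokes equations. As in \cite{BFZ}, a \emph{solution} is a solenoidal field
$u\in C^1(\R^2,\R^2)$ such that
\begin{equation}\label{weak}
\int DH(\eps(u)):\eps(\varphi)\,dx+\int u^k\partial_ku\cdot\varphi\,dx=0
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\R^2,\R^2)$. We ask whether $u$ must be
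constant under the growth condition
\begin{equation}\label{growth}
|u(x)|\le c\,(1+|x|)^\alpha
\end{equation}
or under the energy condition
\begin{equation}\label{energy}
\int_{\R^2}|\nabla u|^p\,dx<\infty .
\end{equation}

For $p=2$, condition \eqref{energy} suffices by Gilbarg and Weinberger \cite{GW}.
Condition \eqref{growth} suffices for $\alpha=0$ by Koch, Nadirashvili, Seregin and
\v{S}ver\'ak \cite{KNSS}, for $\alpha<1/7$ by Fuchs and Zhong \cite{FZ}, and for
$\alpha<1/3$ by Bildhauer, Fuchs and Zhang \cite{BFZ}. The last range is still the one
recorded in \cite{SZ}. Fluids with non-degenerate viscosity are studied in
\cite{Fu,Zh}.

For $p\ne2$ the closest earlier work is \cite{BFZ}. It proves constancy under
\eqref{growth} if
\begin{equation}\label{old}
1<p<2,\qquad \alpha<\frac{2-p}{6+p},
\end{equation}
and under \eqref{energy} if $6/5<p\le3$. For $p>2$ it replaces \eqref{growth} by a
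decay condition, and its Remark 1.2 asks whether boundedness is enough; see also the
account in \cite{HL}. The bound in \eqref{old} tends to $0$ as $p\to2$, although the
bound at $p=2$ is $1/3$. Our main result closes this gap from both sides.

\begin{theorem}\label{T1}
There are an absolute constant $c_*\ge1$ and numbers $\delta(p)>0$, $1<p<2$, such that
a solution satisfying \eqref{growth} is constant in each of the following cases:
\begin{enumerate}
\item[i)] $0\le\alpha<\dfrac13-c_*|p-2|$;
\item[ii)] $1<p<2$ and $0\le\alpha<\dfrac{2-p}{6+p}+\delta(p)$.
\end{enumerate}
\end{theorem}

\begin{cor}
Let $2<p<p_0:=2+1/(3c_*)$. Then every bounded solution is constant.
\end{cor}

\begin{remark}
We have not computed $c_*$ and $\delta(p)$, and the proof gives only small values of
$p_0-2$ and $\delta(p)$. For $p\ge p_0$ the question about bounded solutions is not
settled here.
\end{remark}

The next theorem concerns flows of finite energy.

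\begin{theorem}\label{T2}
Let $1<p\le4$. Then every solution satisfying \eqref{energy} is constant.
\end{theorem}

\begin{remark}
The ranges $1<p\le6/5$ and $3<p\le4$ are not covered by \cite{BFZ}. Weak solutions of
finite energy are also the subject of Jin and Kang \cite{JK}. We have not been able to
consult that paper, and we claim no priority for any part of Theorem \ref{T2} which it
may contain.
\end{remark}

For the Navier--Stokes equations we reach the limiting exponent.

\begin{theorem}\label{T3}
Let $p=2$. If a solution satisfies $|u(x)|=o(|x|^{1/3})$ as $|x|\to\infty$, then it is
constant.
\end{theorem}

\begin{remark}
We do not know whether the exponent $1/3$ is optimal.
\end{remark}

For $p=2$ the exponent $1/3$ is obtained in \cite{BFZ} by testing the vorticity
equation with high powers of the vorticity $\omega$. We use the same test functions
for $p\ne2$. The viscous term then involves all second derivatives of $u$. For the
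test function $\omega$ its positivity rests on a null Lagrangian, and this structure is
destroyed by a weight $|\omega|^s$, which need not be a Muckenhoupt weight. The new
ingredient is Lemma \ref{L22}: the required inequality holds with this weight, even in
the presence of the degenerate factor $|\eps(u)|^{p-2}$.

Section \ref{S2} contains this inequality. In Section \ref{S3} we apply it to solutions
and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections
\ref{S4} and \ref{S5}. Three auxiliary lemmas are placed in an appendix.

\section{A weighted estimate for the derivatives of the strain}\label{S2}

From now on $1<p\le4$. We identify $\R^2$ with $\mathbb C$ and write
$\partial=\frac12(\partial_1-i\partial_2)$ and
$\db=\frac12(\partial_1+i\partial_2)$. Let $T$ be the Beurling transform with kernel
$-1/(\pi\bar z^2)$. It is an isometry of $L^2$, it is bounded on $L^t$ for
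$1<t<\infty$ and from $L^\infty$ to $BMO$, and $\db f=T\partial f$ whenever
$\nabla f\in L^2$. The Hardy--Littlewood maximal operator is denoted by $\mathcal M$.

Let $e:\R^2\to\mathbb C$ be continuous with
$V:=|e|^{(p-2)/2}e\in W^{1,2}_\loc$. On the open set $\{e\ne0\}$ we put
\[
a=\partial e,\qquad b=\db e,\qquad \sigma=|e|^{p-2},
\]
and on $\{e=0\}$ we put $a=b=\sigma=0$. Then almost everywhere
\begin{equation}\label{det}
|\nabla V|^2\simeq\sigma\big(|a|^2+|b|^2\big),\qquad
\det\nabla V=\tfrac p2\,\sigma\big(|a|^2-|b|^2\big).
\end{equation}
If $p\le2$, then $e$ is a locally Lipschitz function of $V$. In that case
$e\in W^{1,2}_\loc$, and $a=\partial e$, $b=\db e$ a.e.\ on $\R^2$.

In this section no differential equation of fluid type is used, and $c$ denotes
absolute constants. We call $(\omega,e,k)$ a \emph{triple} if the three functions are
continuous with compact support, $\omega$ is real, $V\in W^{1,2}$, and
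\[
\partial e=\db\omega+k
\]
in the sense of distributions. For a triple we set
\[
d\mu=\sigma|a|^2dx,\qquad d\nu=\sigma|b|^2dx,\qquad k^*=|k|+|Tk| .
\]
Given $\tau\in(0,1]$, fix smooth even functions $\chi_1,\chi:\R\to[0,1]$ with
derivatives bounded by $4/\tau$ such that
\begin{align*}
\chi_1&=0\text{ on }[0,1], & \chi_1&=1\text{ on }[1+\tau/2,\infty),\\
\chi&=0\text{ on }[0,1+\tau/2], & \chi&=1\text{ on }[1+\tau,\infty).
\end{align*}

The first lemma compares $\nu$ with $\mu$ on a superlevel set of $|\omega|$. Its point
is that no derivative on the set $\{|\omega|\le1\}$ enters the estimate.

\begin{lemma}\label{L21}
Let $(\omega,e,k)$ be a triple with $\|k\|_2\le1$. If $p>2$, assume that it is smooth.
Put $\Sigma=\{1<|\omega|<1+\tau\}$ and
\[
D=(\mu+\nu)(\{|\omega|>1\}),\qquad
E=\tau^{-2}\Big[\mu(\Sigma)+\int_{\{|\omega|>1\}}(1+|e|)^p(k^*)^2dx\Big].
\]
Then for every $\delta>0$
\begin{equation}\label{level}
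\int\chi(\omega)^2\,(d\nu-d\mu)\le\delta D+c(\delta)E,
\end{equation}
where $c(\delta)$ depends only on $\delta$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L21}.}
We have $e,\omega\in W^{1,2}$ and $\db\omega=a-k$. Let $L$ be large and $N=L^6$. The
symbol $\mathcal E$ stands for any quantity of the form $cL^{-1}D+c(L)E$. It suffices
to bound the left side of \eqref{level} by $\mathcal E$. We write $\chi,\chi_1$ for
$\chi(\omega),\chi_1(\omega)$.

For $\xi\in\mathbb C$ and $r=|\xi|$ define
\[
n(r)=\frac{r^{p/2}}{\sqrt{N^2+r^2}},\qquad \Xi(\xi)=n(r)\xi,\qquad
w(\xi)=n(r)^2\Big(1+\frac2p\,\frac{N^2}{N^2+r^2}\Big).
\]
The map $\Xi$ is of class $C^1$, and it is globally Lipschitz if $p\le2$.
Differentiation gives $\det D\Xi=\frac p2w$ and
\begin{equation}\label{nw}
\begin{gathered}
n^2\le w\le3n^2,\qquad |D\Xi|\le cn,\qquad n^2\le\min\{r^{p-2},N^{-2}r^p\},\\
|n'|\le cN^{-1}r^{(p-2)/2},\qquad |Dw|\le cN^{-1}(1+r)^{p-2}.
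\end{gathered}
\end{equation}

\emph{Step 1. Replacing $\sigma$ by $w(e)$.}
For $W=V$ and for $W=\Xi(e)$ we have
$2\det\nabla W\,dx=d\,\Im(\overline W\,dW)$. The two forms $\Im(\overline W\,dW)$
differ by
\[
\sigma\,\frac{N^2}{N^2+|e|^2}\,\Im(\bar e\,de),
\]
which is bounded by $c\,\sigma\min\{N,|e|\}(|a|+|b|)$. An integration by parts and
Young's inequality yield
\begin{equation}\label{step1}
\Big|\int\chi^2(\sigma-w(e))\big(|b|^2-|a|^2\big)dx\Big|
\le\frac c\tau\int_\Sigma\sigma(|a|+|b|)\big(N|a|+|e||k|\big)dx\le\mathcal E .
\end{equation}

\emph{Step 2. Splitting $e$.}
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put
\[
g_1=\int_0^\omega(1-\chi_1(r))\,dr,\qquad g_2=\chi_1\,\vartheta(|e|)\,e,
\]
\[
l=Tg_1+g_2+\frac1{\pi\bar z}*k,\qquad h=e-l .
\]
The functions $g_1,g_2$ are bounded by $2$, have compact support and belong to
$W^{1,2}$. The last term of $l$ has $\partial$-derivative $k$ and $\db$-derivative
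$Tk$, so its gradient is bounded in $L^2$ by $c$. Hence
\begin{equation}\label{bmo}
\|l\|_{BMO}\le c,\qquad \nabla h\in L^2 .
\end{equation}
In the smooth case $h$ is also bounded. Since
$\partial Tg_1=\db g_1=(1-\chi_1)(a-k)$, we find
\[
\partial h=\chi_1(1-\vartheta)a-\chi_1k-\chi_1e\,\partial\big[\vartheta(|e|)\big]
-\vartheta\,e\,\chi_1'(\omega)\,\overline{(a-k)} .
\]
Thus $\partial h=\chi_1(a-k)$ on $\{|e|>2\}$. On $\{|e|\le2\}$ we have
\[
|\partial h|\le c\chi_1|e|(|a|+|b|)
+c\tau^{-1}\big(|e||a|\mathbf 1_\Sigma+|k|\mathbf 1_{\{|\omega|>1\}}\big),
\]
and $|e|^2\le c\sigma$ because $p\le4$. Therefore
\begin{equation}\label{small}
\int_{\{|e|\le2\}}|\partial h|^2dx\le c(D+E).
\end{equation}

\emph{Step 3. The part $h$.}
Let $\kappa(y)=(2\pi L^2)^{-1}\exp(-|y|/L)$, a probability density on $\mathbb C$, and
let $\widetilde w=w*\kappa$. Fix $\xi\in\mathbb C$. By \eqref{bmo}, the logarithm of
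the weight $\kappa(l-\xi)$ has $BMO$ norm at most $c/L$. The function
$f=\Xi(h+\xi)$ has its gradient in $L^2$, so Lemma \ref{A2} gives
\[
\int\kappa(l-\xi)\big(|\db f|^2-|\partial f|^2\big)dx
\le\frac cL\int\kappa(l-\xi)|\partial f|^2dx .
\]
Here
\[
|\db f|^2-|\partial f|^2=\tfrac p2\,w(h+\xi)\big(|\db h|^2-|\partial h|^2\big),
\qquad |\partial f|^2\le c\,w(h+\xi)|\nabla h|^2 .
\]
We integrate with respect to $\xi$ and use
\[
\int w(h+\xi)\,\kappa(l-\xi)\,d\xi=\widetilde w(h+l)=\widetilde w(e).
\]
As $\widetilde w(e)$ is bounded, all integrals are finite. For large $L$ we obtain by
absorption
\begin{equation}\label{hh}
\int\widetilde w(e)|\db h|^2dx\le\Big(1+\frac cL\Big)\int\widetilde w(e)|\partial h|^2dx .
\end{equation}

The last bound in \eqref{nw} and the inequality
$(1+|\xi+y|)^{p-2}\le(1+|\xi|)^{p-2}(1+|y|)^2$ show that
\begin{equation}\label{ww}
|\widetilde w(\xi)-w(\xi)|\le cL^3N^{-1}(1+|\xi|)^{p-2}=cL^{-3}(1+|\xi|)^{p-2}.
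\end{equation}
Hence $\widetilde w(e)\le c/L$ on $\{|e|\le2\}$, and
$\widetilde w(e)\le w(e)+c\sigma/L$ on $\{|e|>2\}$. We insert this into \eqref{hh} and
use \eqref{small}, together with
\[
\chi_1^2\le\chi^2+\mathbf 1_\Sigma,\qquad
|a-k|^2\le(1+L^{-1})|a|^2+2L|k|^2,\qquad w(e)\le3\sigma .
\]
The result is
\begin{equation}\label{step3}
\int\widetilde w(e)|\db h|^2dx\le\int\chi^2w(e)|a|^2dx+\mathcal E .
\end{equation}

\emph{Step 4. The part $l$.}
Put $m_\pm=\chi\,\mathbf 1_{\{\pm\omega>0\}}\,n(|e|)$. These functions are continuous
and belong to $W^{1,2}$. By \eqref{nw},
\[
\|\nabla m_\pm\|_2^2\le c\,(E+N^{-2}D).
\]
Let $m_+(x)\ne0$. On the open set $\{\omega>1+\tau/2\}$, which contains $x$, the
function $g_1$ equals a constant $\gamma$ with $|\gamma|\le2$. Outside this set
$m_+=0$. The kernels $\bar z^{-2}$ and $\bar z^{-3}$ have mean zero on circles, so
\[
|\db Tg_1(x)|=\frac2\pi\Big|\int\frac{g_1(y)-\gamma}{(\bar x-\bar y)^3}\,dy\Big|
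\le c\int_{\{m_+=0\}}\frac{dy}{|x-y|^3}.
\]
Lemma \ref{A3} gives $m_+|\db Tg_1|\le c\,\mathcal M(\nabla m_+)$, and the same holds
for $m_-$. On $\{|e|>2\}$ we have $\db l=\db Tg_1+Tk$. The maximal theorem now yields
\begin{equation}\label{step4}
\int_{\{|e|>2\}}\chi^2w(e)|\db l|^2dx\le c\,(E+N^{-2}D).
\end{equation}

\emph{Step 5. Conclusion.}
On $\{|e|\le L^5\}$ we have $w(e)\le3L^{-2}\sigma$. On $\{|e|>L^5\}$ we have
$\sigma\le2L^2w(e)$, so that $w(e)\le(1+c/L)\widetilde w(e)$ by \eqref{ww}. On the
latter set we use $|b|^2\le(1+L^{-1})|\db h|^2+2L|\db l|^2$. With \eqref{step3} and
\eqref{step4} we get
\begin{align*}
\int\chi^2w(e)|b|^2dx
&\le3L^{-2}D+\Big(1+\frac cL\Big)\int\widetilde w(e)|\db h|^2dx+cL(E+N^{-2}D)\\
&\le\int\chi^2w(e)|a|^2dx+\mathcal E .
\end{align*}
Together with \eqref{step1} this proves the lemma. \hfill$\Box$

\medskip
Integration over all levels gives the weighted inequality.

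\begin{lemma}\label{L22}
For each $\delta\in(0,1]$ there is a number $C_\delta$, depending only on $\delta$,
with the following property. Let $(\omega,e,k)$ be a triple, let $s>0$ and
$t=s+p+2$, and let $\Lambda>0$ satisfy $\Lambda\ge\|k\|_2$. Then
\begin{align}
\int|\omega|^sd\nu\le{}&\big(1+\delta+C_\delta\,s(1+s)\big)\int|\omega|^sd\mu\nonumber\\
&+c(\delta,s)\Big[\Lambda^s\|\nabla V\|_2^2
+\Lambda^{-2}\big\||\omega|+|e|\big\|_t^{t-2}\|k\|_t^2\Big].\label{weighted}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L22}.}
If $p>2$ we may assume that the triple is smooth. Indeed, mollification produces smooth
triples and does not increase the norms of $k$, and Lemma \ref{A1} allows us to pass to
the limit in \eqref{weighted}.

Let $\tau=1/(1+s)$ and $\delta'>0$. For $\lambda\ge\Lambda$ we apply Lemma \ref{L21} to
$(\omega,e,k)/\lambda$ and multiply by $\lambda^p$:
\begin{align*}
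\int\chi(\omega/\lambda)^2(d\nu-d\mu)\le{}&\delta'(\mu+\nu)(\{|\omega|>\lambda\})
+\frac{c(\delta')}{\tau^2}\,\mu\big(\{\lambda<|\omega|<(1+\tau)\lambda\}\big)\\
&+\frac{c(\delta')}{\tau^2\Lambda^2}\int_{\{|\omega|>\lambda\}}(|\omega|+|e|)^p(k^*)^2dx .
\end{align*}
We integrate over $\lambda>\Lambda$ against $s\lambda^{s-1}d\lambda$. We have
\[
\int_0^\infty\chi(r/\lambda)^2s\lambda^{s-1}d\lambda=c_s|r|^s,\qquad
c_s\ge(1+\tau)^{-s}\ge\tfrac13,
\]
and the part of this integral over $(0,\Lambda)$ is at most $\Lambda^s$. Moreover
$\tau^{-2}(1-(1+\tau)^{-s})\le s(1+s)$. Writing $\mu_s=\int|\omega|^sd\mu$ and
$\nu_s=\int|\omega|^sd\nu$, we arrive at
\begin{align*}
\nu_s-\mu_s\le{}&3\delta'(\mu_s+\nu_s)+3c(\delta')s(1+s)\mu_s+c\Lambda^s\|\nabla V\|_2^2\\
&+c(\delta',s)\Lambda^{-2}\int(|\omega|+|e|)^{t-2}(k^*)^2dx .
\end{align*}
Choose $\delta'=\delta/12$. The claim follows from H\"older's inequality and
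$\|k^*\|_t\le c(s)\|k\|_t$. \hfill$\Box$

\section{Estimates for the vorticity on disks}\label{S3}

Let $u$ be a solution. Constants may now depend on $p$, $s$ and $u$, but not on the
radius. We put
\[
v=-i(u^1+iu^2),\qquad \omega=\partial v=\tfrac12(\partial_1u^2-\partial_2u^1),\qquad
e=\db v=-i(\eps_{11}+i\eps_{12}),
\]
and $S=|e|^{p-2}e$. Then $\omega$ is real, $|\nabla u|^2=2(\omega^2+|e|^2)$, and
$\partial e=\db\omega$.

We use the following regularity result from \cite[Lemmas 3.1 and 4.1]{BFZ}. For $p<2$ a
solution belongs to $W^{2,p}_\loc$, and $|\eps(u)|^{p-2}|\nabla\eps(u)|^2$ is locally
integrable. For $p>2$ one has $|\eps(u)|^{(p-2)/2}\eps(u)\in W^{1,2}_\loc$. For $p=2$
solutions are smooth. In all cases $V\in W^{1,2}_\loc$, so the notation $a,b,\sigma$ of
Section \ref{S2} applies. Testing \eqref{weak} with $\varphi=\nabla^\perp\phi$ gives
the vorticity equation
\begin{equation}\label{vort}
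\div(\omega u)=p\,2^{p/2}\,\Re\,\partial^2S
\end{equation}
in the sense of distributions.

\begin{lemma}\label{L31}
Let $s\ge0$ and $q=s+2$, and let $0\le\zeta\in C_0^1\cap W^{2,1}$ with
$|\nabla\zeta|^2\le c\zeta$. Put
\[
A=\int\zeta|\omega|^s\sigma|a|^2dx,\qquad B=\int\zeta|\omega|^s\sigma|b|^2dx,
\]
\[
Z=\int|\omega|^s\Big(|e|^p\frac{|\nabla\zeta|^2}{\zeta}
+|e|^{p-1}|\omega||\nabla^2\zeta|\Big)dx .
\]
Then, with $c$ depending only on $p$ and $s$,
\begin{equation}\label{test}
pA\le|p-2|\sqrt{AB}+c\int|\omega|^q|u\cdot\nabla\zeta|\,dx+c\sqrt{AZ}+cZ .
\end{equation}
For $s=0$ it follows that
\begin{equation}\label{cacc}
\int\zeta|\nabla V|^2dx\le c\int\omega^2|u\cdot\nabla\zeta|\,dx+cZ .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L31}.}
Let the index $\rho$ denote convolution with a standard mollifier $j_\rho$. As in
\cite{DL}, the commutator
\[
u\cdot\nabla\omega_\rho-\div(\omega u)_\rho
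=\int(\omega(y)-\omega(x))\,(u(x)-u(y))\cdot\nabla j_\rho(x-y)\,dy
\]
tends to $0$ locally uniformly, since $u\in C^1$ and $\omega$ is continuous. Let
$F(r)=|r|^q/(q(q-1))$. We multiply the mollified equation \eqref{vort} by
$\zeta F'(\omega_\rho)$, integrate by parts, and use
$\partial\omega_\rho=\overline{\partial e_\rho}$:
\begin{align*}
\Re\int\zeta|\omega_\rho|^s\,\overline{\partial e_\rho}\,\partial S_\rho\,dx
={}&\frac1{p\,2^{p/2}}\int F(\omega_\rho)\,u\cdot\nabla\zeta\,dx\\
&+\Re\int S_\rho\Big(|\omega_\rho|^s\,\overline{\partial e_\rho}\,\partial\zeta
+F'(\omega_\rho)\,\partial^2\zeta\Big)dx+o(1).
\end{align*}
By Lemma \ref{A1} we may let $\rho\to0$, and the set $\{e=0\}$ does not contribute to
the limit. On $\{e\ne0\}$ we have
\[
\partial S=\frac p2\,\sigma a+\frac{p-2}2\,\sigma\frac{e^2}{|e|^2}\,\bar b .
\]
The Cauchy--Schwarz inequality now gives \eqref{test}.

For $s=0$, \eqref{det} and an integration by parts give
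\[
|A-B|\le c\int|\nabla\zeta||V||\nabla V|\,dx\le c\sqrt{(A+B)Z}.
\]
Since $2\sqrt{AB}\le A+B$ and $|p-2|<p$, we obtain \eqref{cacc}. \hfill$\Box$

\medskip
We call $s>0$ \emph{admissible} for $p$ if for some $\delta\in(0,1]$
\begin{equation}\label{adm}
(p-2)^2\big(1+\delta+C_\delta\,s(1+s)\big)<p^2 .
\end{equation}

\begin{lemma}\label{L32}
Assume \eqref{growth} with $0\le\alpha\le1/3$. Let $s$ be zero or admissible, and put
$q=s+2$, $t=q+p$. For $R\ge1$ let $U=c_0R^\alpha$, where $c_0\ge1$ is fixed so that
$|u|\le U$ on $B_{8R}$, and let $\Lambda=(U^3/R)^{1/p}$. Then for all large $R$
\begin{equation}\label{main}
\int_{B_R}|\omega|^s|\nabla V|^2dx\le c\,UR\Lambda^q,\qquad
\int_{B_R}|\nabla u|^tdx\le c\,R^2\Lambda^t .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L32}.}
Since $\alpha(1-3/p)+1/p-1<0$, we have
\begin{equation}\label{Re}
\frac U{R\Lambda}\to0\qquad\text{as }R\to\infty .
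\end{equation}
Fix $\theta\in C_0^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$. Put
$\eta(x)=\theta(x/R)^t$ and $\zeta=\eta^{s+p}$. Then
\[
|\nabla\zeta|\le cR^{-1}\zeta^{1-1/t},\qquad
|\nabla^2\zeta|+\frac{|\nabla\zeta|^2}\zeta\le cR^{-2}\zeta^{1-2/t},\qquad
|\nabla\eta|^t\le cR^{-t}\zeta .
\]
With $A,B,Z$ as in Lemma \ref{L31}, define $X=A+B$, and define $y\ge0$ by
\[
R^2y^t=\int\zeta|\nabla u|^tdx .
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\int|\omega|^q|u\cdot\nabla\zeta|\,dx\le cURy^q,\qquad
Z+\int|\nabla u|^{t-2}\frac{|\nabla\zeta|^2}\zeta\,dx\le cy^{t-2}.
\end{equation}

\emph{Step 1. Interpolation.} We claim that
\begin{equation}\label{interp}
y^t\le c\,(U/R)^2X+c\,(U/R)^t .
\end{equation}
Let $I_j=\int\zeta|\omega|^{t-j}|e|^jdx$. The $L^t$ bound for $T$, applied to
$\partial(\zeta^{1/t}v)$, gives $R^2y^t\le cI_0+cR^2(U/R)^t$. By Young's inequality it
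is therefore enough to prove
\begin{equation}\label{I0}
I_0\le cUR\,\big(X^{1/2}y^{t/2}+y^{t-1}\big).
\end{equation}

Let $p\le2$. Then $\omega\in W^{1,2}_\loc$ and $|\nabla\omega|=2|a|$, so
\[
I_0=-\int v\,\partial\big(\zeta|\omega|^{t-2}\omega\big)dx
\le cU\int\big(\zeta|\omega|^{t-2}|a|+|\nabla\zeta||\omega|^{t-1}\big)dx .
\]
Since $|\omega|^{t-2}|a|\le c|\omega|^{s/2}\sigma^{1/2}|a|\,|\nabla u|^{t/2}$, we
obtain \eqref{I0}.

Let $2<p\le4$, so that $t>4$. The proof of \eqref{I0} does not use the equation, and by
Lemma \ref{A1} we may assume that $v$ is smooth. Put
\[
P=U\int\big(\zeta|\omega|^{t-4}|\nabla u||e||\nabla e|+|\nabla\zeta||\nabla u|^{t-1}\big)dx .
\]
We use $\omega=\db\bar v$, $\db\omega=\partial e$ and $\partial\bar v=\bar e$, and
integrate by parts twice:
\[
I_0=-(t-1)\int\zeta|\omega|^{t-2}\,\bar v\,\partial e\,dx+O(P)=(t-1)I_2+O(P).
\]
One integration by parts also gives
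\[
I_3=\int\zeta|\omega|^{t-3}|e|\,\bar e\,\db v\,dx\le cP .
\]
As $I_2\le I_0^{1/3}I_3^{2/3}$, it follows that $I_0\le cP$. Because $2<p\le4$,
\[
|\omega|^{t-4}|\nabla u||e||\nabla e|
\le c|\omega|^{s/2}\sigma^{1/2}|\nabla e|\,|\nabla u|^{t/2},
\]
and \eqref{I0} follows again.

\emph{Step 2. The case $s=0$.}
By \eqref{cacc} and \eqref{holder} we have $X\le c(URy^q+y^{t-2})$. We insert this into
\eqref{interp} and note that $(U/R)^2UR=\Lambda^p$:
\[
y^t\le c\big[\Lambda^py^q+(U/R)^2y^{t-2}+(U/R)^t\big].
\]
By \eqref{Re} this implies $y\le c\Lambda$. Since $\Lambda^p\le UR\Lambda^2$ for large
$R$, we get $X\le cUR\Lambda^2$. This is \eqref{main} for $s=0$.

\emph{Step 3. The case $s>0$.}
The functions $\eta\omega$, $\eta e$ and $k=e\,\partial\eta-\omega\,\db\eta$ form a
triple. Step 2, used with radius $2R$, shows that
\[
\|k\|_2\le cR^{-1}\|\nabla u\|_{L^2(B_{2R})}\le c\Lambda,\qquad
\|\nabla(\eta^{p/2}V)\|_2^2\le cUR\Lambda^2 .
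\]
Also $\|\eta\nabla u\|_t^{t-2}\|k\|_t^2\le cy^t$. The two weighted integrals in
\eqref{weighted} for this triple are
\[
\int\zeta|\omega|^s\sigma\Big|b+e\frac{\db\eta}\eta\Big|^2dx
\qquad\text{and}\qquad
\int\zeta|\omega|^s\sigma\Big|a+e\frac{\partial\eta}\eta\Big|^2dx .
\]
By \eqref{holder}, the square roots of these integrals differ from $\sqrt B$ and
$\sqrt A$ by at most $cy^{(t-2)/2}$. We apply Lemma \ref{L22} with $c\Lambda$ in place
of $\Lambda$. Since \eqref{adm} is a strict inequality, there is a number $\Gamma$,
independent of $R$, with $(p-2)^2\Gamma<p^2$ and
\[
B\le\Gamma A+c\big(y^{t-2}+UR\Lambda^q+\Lambda^{-2}y^t\big).
\]
The term $|p-2|\sqrt{AB}$ in \eqref{test} can now be absorbed, and we find
\begin{equation}\label{X}
X\le c\big(URy^q+y^{t-2}+UR\Lambda^q+\Lambda^{-2}y^t\big).
\end{equation}
Together with \eqref{interp} this gives
\[
y^t\le c\Big[\Lambda^py^q+(U/R)^2y^{t-2}+\Lambda^t
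+\Big(\frac U{R\Lambda}\Big)^2y^t+(U/R)^t\Big].
\]
By \eqref{Re} we again obtain $y\le c\Lambda$ for large $R$. Then \eqref{X} yields
$X\le cUR\Lambda^q$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Suppose that $s$ is admissible, $q=s+2$, and
\begin{equation}\label{aq}
0\le\alpha<\frac{q-p}{3q+p}=\frac13-\frac{4p}{3(3q+p)} .
\end{equation}
Then $UR\Lambda^q=cR^{1+\alpha+(3\alpha-1)q/p}\to0$, and \eqref{main} shows that
$|\omega|^s|\nabla V|^2=0$ a.e. Hence $e$ is locally constant on the open set
$\{\omega\ne0\}$. Since $\db\omega=\partial e$ and $\omega$ is real, so is $\omega$.
By continuity $\omega$ is constant on $\R^2$. Thus $\Delta v=4\db\omega=0$, and a
harmonic function of sublinear growth is constant. It remains to find admissible
values of $s$.

\emph{Ad} i). Fix an absolute constant $c_1\ge1$ such that
$2+C_1s(1+s)\le c_1^2(1+s)^2$ for all $s>0$, and let $c_*=2c_1$. If $p=2$, every $s$ is
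admissible, and \eqref{aq} holds for large $s$. Otherwise the hypothesis implies
$0<|p-2|<1/(6c_1)$, and we define $s>0$ by $c_1(1+s)|p-2|=1$. Then \eqref{adm} holds
with $\delta=1$, and
\[
\frac{4p}{3(3q+p)}\le\frac{16}{9q}\le c_*|p-2| .
\]
Hence \eqref{aq} is satisfied.

\emph{Ad} ii). Since $|p-2|<p$, we obtain \eqref{adm} by choosing first $\delta$ and
then $s>0$ small. The bound in \eqref{aq} is strictly increasing in $q$ and equals
$(2-p)/(6+p)$ at $q=2$. \hfill$\Box$

\section{The case of finite energy}\label{S4}

Here we use only \eqref{cacc}. With $\zeta=\eta^2$ it reads
\begin{equation}\label{cacc2}
\int\eta^2|\nabla V|^2dx\le c\int\Big(\omega^2|u\cdot\nabla\eta^2|
+|\nabla u|^p|\nabla\eta|^2+|e|^{p-1}|\omega|\,\eta|\nabla^2\eta|\Big)dx .
\end{equation}
We choose cut-off functions which depend on the solution. For $p>2$ they involve the
stream function; truncations of the stream function are also used in \cite{DNY,SZ}.

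\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
The case $p=2$ is \cite{GW}. Otherwise it suffices to prove $\nabla V=0$. Indeed,
$V\in L^2$ then forces $e=0$, so $\omega$ is constant, and $\omega=0$ by
\eqref{energy}.

\emph{Case 1: $2<p\le4$.}
Write $u=\nabla^\perp\psi$ with $\psi\in C^2$. For $R\ge1$ put $M=R^{1-2/p}$. By
Morrey's inequality, $|u|\le cM$ on $B_{4R}$. With $\theta$ and $\vartheta$ as before
let
\[
\eta=\theta(x/R)\,\vartheta(|\psi|/M).
\]
Then $|\nabla\eta|\le c$ and $|\nabla^2\eta|\le c(1+|\nabla u|/M)$, and $\eta=1$ on any
given disk once $R$ is large. By \eqref{energy}, the last two terms of \eqref{cacc2}
are at most
\[
o(1)+\frac cM\int\eta|V||\nabla u|^{\frac{p+2}2}dx
\le o(1)+\frac cM\|\eta V\|_{\frac{2p}{p-2}}
\le o(1)+\frac cM\big(1+\|\eta\nabla V\|_2\big).
\]
In the last step we used the Sobolev embedding of $W^{1,2}(\R^2)$.

Let $Q=B_{2R}\cap\{|\psi|<2M\}$, and let $\widetilde\psi$ be $\psi$ truncated at
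$\pm2M$. Then
\[
\int_Q|u|^2dx\le\int\theta\Big(\frac x{2R}\Big)\nabla\psi\cdot\nabla\widetilde\psi\,dx
\le cM\int_{B_{4R}}\Big(|\omega|+\frac{|u|}R\Big)dx\le cM^2R .
\]
For $r=p/(p-2)\ge2$ it follows that $\int_Q|u|^rdx\le cM^rR=cR^2$. Since
$u\cdot\nabla\psi=0$, the first term of \eqref{cacc2} is at most
\[
\frac cR\int_{Q\setminus B_R}\omega^2|u|\,dx
\le cR^{1-4/p}\,\|\omega\|^2_{L^p(\R^2\setminus B_R)}\to0 .
\]
Hence $\|\eta\nabla V\|_2\to0$ as $R\to\infty$.

\emph{Case 2: $1<p<2$.}
Since $|\nabla^2u|\le c|\nabla e|$ and $p<2$, the function $W=|\nabla u|^{p/2}\in L^2$
belongs to $W^{1,2}_\loc$, with $|\nabla W|\le c|\nabla V|$. Put
\[
D(r)=\int_{B_r}|\nabla V|^2dx,\qquad m(r)=\int_{\partial B_r}W^2\,d\mathcal H^1 .
\]
Let $1\le R\le r<r+d\le2R$, and write $D=D(r+d)$. Then
\[
\int_r^{r+d}m\le c,\qquad \int_r^{r+d}|m'|\le c\big(R^{-1}+\sqrt D\big).
\]
Ladyzhenskaya's inequality gives $\int_{B_{r+d}}W^4dx\le c(1+D)$. By interpolation,
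\[
\int_{B_{r+d}}|\nabla u|^2dx\le c(1+D)^{(2-p)/p}.
\]
The means of $|u|$ over the circles $\partial B_\rho$, $\rho\ge1$, are bounded
\cite[proof of Lemma 3.3]{BFZ}. Hence for $r\le\rho\le r+d$
\[
\sup_{\partial B_\rho}|u|\le c+cR^{1-1/p}m(\rho)^{1/p}
\le c\,\frac Rd\,\big(1+d\,m(\rho)\big).
\]

Fix $\phi\in C_0^\infty(0,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[1/4,3/4]$, and let
\[
f(\rho)=\frac{\phi((\rho-r)/d)}{1+d\,m(\rho)},\qquad
\eta(x)=\int_{|x|}^\infty f\,\Big/\int_0^\infty f .
\]
By Jensen's inequality $\int_0^\infty f\ge d/c$. Therefore
\[
|\nabla\eta|\le\frac c{d(1+dm)},\qquad |u||\nabla\eta|\le\frac{cR}{d^2},\qquad
m|\nabla^2\eta|\le\frac{cm}{d^2}+\frac{c|m'|}d .
\]
With $\gamma=\max\{1/2,(2-p)/p\}<1$, inequality \eqref{cacc2} gives
\[
D(r)\le\frac{cR}{d^2}\,\big(1+D(r+d)\big)^\gamma
\le\frac12D(r+d)+\frac cR\Big(\frac Rd\Big)^{2/(1-\gamma)} .
\]
We iterate this along radii increasing from $R$ to $2R$, with geometrically decreasing
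steps whose ratio is close to $1$. This yields $D(R)\le c/R$, and so $\nabla V=0$.
\hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{S5}

The argument combines the entropy method of Nash \cite{Na} with the idea of Doob's
$h$-transform. The solution is smooth, and
$\mathcal L\omega:=\Delta\omega-u\cdot\nabla\omega=0$. As before it suffices to show
$\omega=0$. If this fails, then after a translation and possibly a reflection we have
$\omega(0)=2\lambda>0$. Put $h=\omega-\lambda$, and fix
$0\le f\in C_0^\infty(B_1\cap\{h>0\})$ with $\int fh\,dx=1$. Below, $c$ may depend on
$u$ and $f$, but on nothing else.

For large $R$ let $\Omega=B_R\cap\{h>0\}$ and $M=\sup_\Omega h$. By Lemma \ref{L32}
with $s=0$ and $\alpha=1/3$ we have $\|\omega\|_{L^2(B_{2R})}\le cR$. The local maximum
estimate on disks of radius $R^{-1/3}$ then gives $M\le cR^2$.

Let $G\in W_0^{1,2}(\Omega)$ solve
\begin{equation}\label{G}
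-\Delta G-u\cdot\nabla G=f\qquad\text{in }\Omega .
\end{equation}
It exists because $\div u=0$, and it is bounded and non-negative. Testing with $G$ and
using Poincar\'e's inequality gives $\|G\|_2\le cR^2$. Put $\delta=R^{-4}$, so that
$\delta\int_\Omega(h+G)\,dx\le c$. All remaining integrals are taken over $\Omega$.

We first test \eqref{G} with $h\log(1+G/\delta)$. The terms which contain $\nabla h$ or
$u$ cancel, because $\mathcal Lh=0$. By Jensen's inequality,
\begin{equation}\label{ent1}
\int\frac{h|\nabla G|^2}{G+\delta}\,dx=\int fh\log(1+G/\delta)\,dx\le c\log R .
\end{equation}
Next let $\phi=h\log\frac{M+\delta}{h+\delta}\ge0$. Then
$-\mathcal L\phi\ge|\nabla h|^2/(h+\delta)$. We test \eqref{G} with
$\phi\min\{jG,1\}$ and let $j\to\infty$. This gives
$-\int G\,\mathcal L\phi\,dx\le\int f\phi\,dx$, so
\begin{equation}\label{ent2}
\int\frac{G|\nabla h|^2}{h+\delta}\,dx\le c\log R .
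\end{equation}

Let $0<\beta<1$. By hypothesis we can choose $r_0\ge1$, independent of $R$, such that
$U(x):=\beta(r_0+|x|)^{1/3}$ satisfies
\[
U\ge\max\{1,|u|\},\qquad |\nabla U|\le\lambda/2\qquad\text{on }\R^2 .
\]
Put
\[
I=\int GhU^{-2}dx,\qquad J=\int\big(h|\nabla G|+G|\nabla h|\big)U^{-1}dx .
\]
By \eqref{ent1}, \eqref{ent2} and the Cauchy--Schwarz inequality,
$J^2\le c(1+I)\log R$. Since $\omega=\partial v>\lambda$ in $\Omega$,
\[
\lambda I\le-\int v\,\partial\big(GhU^{-2}\big)dx\le J+\frac\lambda2\,I .
\]
Consequently $I+J\le c\log R$.

Finally let
\[
\eta(x)=\beta^{-3}\log\frac{r_0+R}{r_0+\max\{|x|,1\}} .
\]
Then $|\nabla\eta|\le U^{-3}$, and $h\eta$ vanishes on $\partial\Omega$. We test
\eqref{G} with $h\eta$, test $\mathcal Lh=0$ with $G\eta$, and subtract:
\[
\beta^{-3}\log\frac{r_0+R}{r_0+1}=\int fh\eta\,dx
=\int\big(h\nabla G-G\nabla h+Gh\,u\big)\cdot\nabla\eta\,dx\le J+I\le c\log R .
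\]
Letting $R\to\infty$ we obtain $\beta^{-3}\le c$. This is false for small $\beta$.
\hfill$\Box$

\appendix
\section*{Appendix. Auxiliary lemmas}
\setcounter{section}{1}
\setcounter{lemma}{0}

The first lemma justifies the mollification arguments.

\begin{lemma}\label{A1}
Let $e$ be continuous with $V\in W^{1,2}_\loc$, let $S=|e|^{p-2}e$, and put
$Y_\rho(x)=\fint_{B_\rho(x)}|\nabla V|\,dy$. Then
\[
|\nabla e_\rho||\nabla S_\rho|\le cY_\rho^2,\qquad
|S_\rho||\nabla e_\rho|\le cY_\rho\sup_{B_\rho(x)}|V|,
\]
and, if $p\ge2$, also $|e_\rho|^{p-2}|\nabla e_\rho|^2\le cY_\rho^2$. Consequently these
products have locally integrable majorants independent of $\rho\le1$. They tend to $0$
a.e.\ on $\{e=0\}$, while $\nabla e_\rho\to\nabla e$ and $\nabla S_\rho\to\nabla S$
a.e.\ on $\{e\ne0\}$.
\end{lemma}

\noindent{\bf Proof.}
Put $P_\beta(\xi)=|\xi|^{\beta-1}\xi$. Then $e=P_{2/p}(V)$ and $S=P_{2-2/p}(V)$, and
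both indices lie in $(0,2)$. Let $V_0$ be the mean of $V$ over $B=B_\rho(x)$, and let
\[
d^2=\fint_B|V-V_0|^2dy,\qquad \gamma^2=\fint_B|V|^2dy=|V_0|^2+d^2 .
\]
We may assume $\gamma>0$. The Sobolev--Poincar\'e inequality gives
$d\le c\rho Y_\rho$. For $0<\beta<2$ we have
\[
|P_\beta(V)-P_\beta(V_0)|\le c(|V|+|V_0|)^{\beta-1}|V-V_0|,
\]
and therefore
\[
\fint_B|P_\beta(V)-P_\beta(V_0)|\,dy\le c\gamma^{\beta-1}d .
\]
For $\beta\ge1$ this follows from the Cauchy--Schwarz inequality. For $\beta<1$ the
mean is at most $c\min\{|V_0|^{\beta-1}d,\,d^\beta\}$. Hence
\[
|(P_\beta(V))_\rho|\le c\gamma^\beta,\qquad
|\nabla(P_\beta(V))_\rho|\le c\gamma^{\beta-1}Y_\rho,
\]
and the three estimates follow by multiplication. The remaining claims follow from the
maximal theorem, from $\nabla V=0$ a.e.\ on $\{V=0\}$, and from
$e,S\in W^{1,2}_\loc(\{e\ne0\})$. \hfill$\Box$

\medskip
The next lemma is known; see Pattakos and Volberg \cite{PV}. We recall the argument.

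\begin{lemma}\label{A2}
There are absolute constants $\delta_0,c>0$ such that for real $\phi$ with
$\|\phi\|_{BMO}\le\delta_0$ and all $F\in L^2$
\[
\int|TF|^2\exp(\phi)\,dx\le\big(1+c\|\phi\|_{BMO}\big)\int|F|^2\exp(\phi)\,dx .
\]
\end{lemma}

\noindent{\bf Proof.}
By the John--Nirenberg inequality, for small $\delta_0$ the weight
$\exp(\delta_0\phi/\|\phi\|_{BMO})$ has $A_2$ constant at most $2$. The norm of $T$ on
the corresponding $L^2$ space is thus bounded by an absolute constant $c_0$.
Stein--Weiss interpolation with the unweighted space, where the norm is $1$, gives the
bound $c_0^{\|\phi\|_{BMO}/\delta_0}$ for the weight $\exp(\phi)$. \hfill$\Box$

\medskip
The last lemma is a pointwise Hardy inequality in the spirit of Haj\l asz \cite{Ha}.

\begin{lemma}\label{A3}
Let $m\in W^{1,2}(\R^2)$ be continuous and $m(x)\ne0$. Then
\[
|m(x)|\int_{\{m=0\}}\frac{dy}{|x-y|^3}\le c\,\mathcal M(\nabla m)(x).
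\]
\end{lemma}

\noindent{\bf Proof.}
We may assume that $K=\mathcal M(\nabla m)(x)$ is finite. The Sobolev--Poincar\'e
inequality, summed over the disks $B_{2^{-j}r}(x)$, gives
$\fint_{B_r(x)}|m-m(x)|^2dy\le cr^2K^2$. With $r_0=|m(x)|/K$ it follows that
\[
|\{m=0\}\cap B_r(x)|\le cr^2\min\{1,r^2/r_0^2\}.
\]
The integral in question equals $3\int_0^\infty|\{m=0\}\cap B_r(x)|\,r^{-4}dr$, which is
at most $c/r_0$. \hfill$\Box$

\end{document}
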